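\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\def\qed{\hfill$\Box$\par\medskip\par\relax}
\def\1#1{{\bf 1}{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\cDD}{\bar{\mathcal D}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\fr}{\partial\DD}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\n}{{\mathbf n}}
\newcommand{\hh}{{\mathsf h}}
\newcommand{\sees}{\leftrightarrow}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title{A short proof of exponential ergodicity for billiards with random reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

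\begin{abstract}
A particle travels at unit speed in a bounded domain of~$\R^d$ and takes a new
random direction whenever it meets the boundary. Comets, Popov, Sch\"utz and
Vachkovskaia proved that the chain of collision points and the
position--velocity process are exponentially ergodic, with Gaussian
fluctuations, if the boundary is Lipschitz and almost everywhere continuously
differentiable. We give a short, self-contained proof of these results.
Irreducibility comes from an inscribed ball, aperiodicity from a short chord,
and the smoothing of collision times from the intermediate value theorem.
Continuous differentiability is never used, so the results hold in every
bounded Lipschitz domain.
\\[.3cm]{\bf Keywords:} stochastic billiard, Knudsen random walk, D\"oblin
condition, Lipschitz domain
\\[.3cm]{\bf AMS subject classifications:} 60J25. Secondary: 60J05, 60F05.
\end{abstract}

\section{Introduction}
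\label{s_intro}

This paper is about the long time behaviour of the following motion. A
particle flies along a straight line in a bounded domain~$\DD$. On reaching the
wall it forgets its velocity and leaves, with the same speed, in a random
inward direction. The collision points form a Markov chain on~$\fr$, called
the random walk, and the position and velocity form a Markov process, called
the stochastic billiard. The model describes a rarefied gas in a pore with
rough walls, and it also serves as a sampling algorithm.

In the probabilistic literature, Lalley and Robbins~\cite{LR} studied the
cosine reflection law in convex planar domains. Evans~\cite{E} proved uniform
exponential convergence of the walk for the uniform reflection law, in
${\mathcal C}^1$ domains and in polygons. The general result is due to Comets,
Popov, Sch\"utz and Vachkovskaia~\cite{CPSV}. They allow any reflection density
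that is locally bounded below on the open half-sphere, and any Lipschitz
boundary that is ${\mathcal C}^1$ outside a closed null set, and they treat
both discrete and continuous time. Explicit rates in convex domains with
curvature bounds were found later by Dieker and Vempala~\cite{DV} and by
F\'etique~\cite{Fet}.

In kinetic theory, Bernou and Fournier~\cite{BF} and Bernou~\cite{B} consider
random speeds in ${\mathcal C}^2$ domains, relying on a geometric result
of~\cite{E}. Lods and Mokhtar-Kharroubi~\cite{LM} obtain exponential
convergence by spectral methods, for speeds bounded away from zero and
${\mathcal C}^{1,\alpha}$ boundaries with $\alpha>1/2$. We know of no proof
other than that of~\cite{CPSV} which covers the domains of that paper.

We give a simpler proof of the main theorem of~\cite{CPSV}, Theorem~2.1 there,
and of its continuous time counterparts, Theorems~2.2 and~2.3. The general plan
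is taken from~\cite{CPSV}, where it builds on~\cite{E}. One proves a D\"oblin
condition, starting from the fact that a small patch of the boundary is seen
from a common set, and one spreads out the collision times by going back and
forth between two sets. Three parts of the argument are replaced.
\begin{itemize}
\item In~\cite{CPSV}, a construction with nested cones and a tube produces two
open patches that see each other, and this needs the ${\mathcal C}^1$
hypothesis. We let the patch depend on the point that looks at it, and then use
countable additivity. This removes both the construction and the hypothesis.
\item In~\cite{CPSV}, patches are chained inside each component of~$\fr$. The
passage between components, which is sketched there, uses their adjacency
matrix and random sections near an exposed point of the convex hull. We do not
consider the components of~$\fr$. Nearby points communicate in two steps and
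the ends of any chord in five; an inscribed ball and a short chord then finish
the proof.
\item In continuous time, \cite{CPSV} uses estimates on the derivatives of the
path length and an iterated coupling. We only need that a Lipschitz function
takes intermediate values and cannot expand length too much. As in~\cite{B},
the semigroup is then bounded below directly, with no coupling.
\end{itemize}
The outside results we use are standard measure theory (Rademacher's theorem,
the area formula, measurability of projections) and the martingale central
limit theorem. As in~\cite{CPSV}, the constants are not explicit.

Section~\ref{s_def} contains the definitions and the statements, and
Section~\ref{s_aux} three geometric lemmas. The walk is treated in
Section~\ref{s_walk} and the billiard in Section~\ref{s_billiard}.

\section{Definitions and main results}
\label{s_def}

\subsection{Notations and standing assumptions}

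Let $d\geq2$, and let $\DD\subset\R^d$ be bounded, open and connected. We
assume that~$\DD$ is Lipschitz: near each boundary point, in suitable
orthonormal coordinates, it is the region above the graph of a Lipschitz
function. We write $\BB(x,\eps)$ for open balls and
$\ell_{x,y}=(y-x)/\|y-x\|$. The symbols $|\cdot|$ and $dx$ refer to
$(d-1)$-dimensional Hausdorff measure on~$\fr$ and on~$\Sph^{d-1}$, and to
Lebesgue measure elsewhere. We write $x\sees y$ if $x\neq y$ and the open
segment $(x,y)$ lies in~$\DD$. If also $x,y\in\fr$, this segment is a
\emph{chord}.

By Rademacher's theorem, $\fr$ has a tangent hyperplane, and so an inner unit
normal~$\n(x)$, at almost every point~$x$. Fix any Borel set~$\RR$ of such
points with $|\fr\setminus\RR|=0$. The following facts are read off from the
local graphs.
\begin{itemize}
\item[(D1)] $|\fr|<\infty$, nonempty open subsets of~$\fr$ have positive
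measure, and every boundary point is a limit of points outside~$\cDD$.
\item[(D2)] For each $x\in\fr$ there are a unit vector~$w$ (the vertical one)
and $\eps>0$ such that $y+tu\in\DD$ whenever $y\in\fr\cap\BB(x,\eps)$,
$u\in\BB(w,2\eps)$ and $0<t\leq\eps$.
\item[(D3)] For each $z\in\RR$ and $\alpha>0$ there is $\rho>0$ such that
$z+tu\in\DD$ and $z-tu\notin\cDD$ whenever $\|u\|=1$, $u\cdot\n(z)\geq\alpha$
and $0<t\leq\rho$.
\end{itemize}
In particular, a segment that enters~$\DD$ from $z\in\RR$ in direction~$u$ has
$u\cdot\n(z)\geq0$. If the ray from $x\in\cDD$ in direction~$u$ starts
inside~$\DD$, we denote by $\hh_x(u)$ the first boundary point it meets after
leaving~$x$.

\subsection{Construction of the walk and the billiard}

For $x\in\RR$, let $\gamma_x$ be a probability density on~$\Sph^{d-1}$ that
vanishes outside $\{u:u\cdot\n(x)>0\}$. We assume that $\gamma_x(u)$ is Borel
in $(x,u)$ and that
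\begin{equation}
\label{lower}
\inf\{\gamma_x(u): x\in\RR,\ u\cdot\n(x)\geq\alpha\}>0
\qquad\text{for every }\alpha>0.
\end{equation}
The model of~\cite{CPSV} is the case $\gamma_x(u)=\bar\gamma(U_x^{-1}u)$. There
$\bar\gamma$ is a density on a fixed open half-sphere, bounded below on compact
sets, and the isometry~$U_x$ takes the pole to~$\n(x)$. The cosine law is the
case where $\gamma_x(u)$ is proportional to $u\cdot\n(x)$.

The walk starts from any distribution on~$\RR$. Given the past and $\xi_n=x$,
draw a direction~$u$ with density~$\gamma_x$ and put $\xi_{n+1}=\hh_x(u)$. By
Lemma~\ref{l_area} below, the walk stays in~$\RR$ and has transition density
\begin{equation}
\label{kernel}
K(x,y)=\frac{\gamma_x(\ell_{x,y})\;\ell_{y,x}\cdot\n(y)}{\|x-y\|^{d-1}}\,
\1{x,y\in\RR,\ x\sees y}.
\end{equation}
Note that $K(x,y)>0$ if and only if $K(y,x)>0$. We write $K^n$ for the $n$-step
density.

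The billiard~$X_t$ runs through $\xi_0,\xi_1,\ldots$ along straight segments at
unit speed. It is at~$\xi_n$ at time~$\tau_n$, so
$\tau_{n+1}-\tau_n=\|\xi_{n+1}-\xi_n\|$; we check in Section~\ref{s_billiard}
that $\tau_n\to\infty$. Let $V_t$ be the right-continuous velocity. Then
$Y_t=(X_t,V_t)$ is a Markov process. Its states are the pairs $(x,v)$ from which
the motion is defined: either $x\in\DD$, or $x\in\RR$ and $v\cdot\n(x)>0$; and
in both cases $\hh_x(v)\in\RR$. From such a state, $\xi_0=\hh_x(v)$ and
$\tau_0=\|\xi_0-x\|$. We write $\PP_z$ for the law of the motion with $\xi_0=z$
and $\tau_0=0$.

\subsection{Main results}

Below, $\|\cdot\|_{\sf v}$ is the total variation norm. The first theorem
contains Theorem~2.1 of~\cite{CPSV}.

\begin{theo}
\label{t_walk}
\begin{itemize}
\item[(i)] The walk has a unique invariant probability measure~$\hat\mu$. It has
a density~$\psi$ with $\inf_{\fr}\psi>0$, and for almost every~$x$
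\begin{equation}
\label{balance}
\psi(x)=\int_{\fr}\psi(y)K(y,x)\,dy.
\end{equation}
\item[(ii)] There are $\beta_0,\beta_1>0$ such that, for every initial
distribution and every~$n$,
\[
\|\PP[\xi_n\in\cdot]-\hat\mu\|_{\sf v}\leq\beta_0e^{-\beta_1n}.
\]
\item[(iii)] For every measurable $A\subset\fr$, the variables
$n^{-1/2}\sum_{i=1}^n(\1{\xi_i\in A}-\hat\mu(A))$ converge in law to
$\text{\rm Normal}(0,\sigma_A^2)$, and $\sigma_A>0$ if $0<|A|<|\fr|$.
\end{itemize}
For the cosine law, $\hat\mu$ is the uniform distribution on~$\fr$.
\end{theo}

The second contains Theorems~2.2 and~2.3 of~\cite{CPSV}.

\begin{theo}
\label{t_billiard}
\begin{itemize}
\item[(i)] The billiard has a unique invariant probability measure~$\chi$, which
is carried by $\DD\times\Sph^{d-1}$. There are $\beta_0',\beta_1'>0$ such that,
for every initial distribution and every $t\geq0$,
\[
\|\PP[Y_t\in\cdot]-\chi\|_{\sf v}\leq\beta_0'e^{-\beta_1't}.
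\]
\item[(ii)] If $f$ is bounded and measurable with $\int f\,d\chi=0$, then
$t^{-1/2}\int_0^tf(Y_s)\,ds$ converges in law to
$\text{\rm Normal}(0,\sigma_f^2)$ for some $\sigma_f\geq0$.
\end{itemize}
\end{theo}

\section{Some auxiliary results}
\label{s_aux}

Call a line or an open ray \emph{transversal} if every point~$y$ at which it
meets~$\fr$ lies in~$\RR$, and its direction is not orthogonal to~$\n(y)$.

\begin{lmm}
\label{l_area}
\begin{itemize}
\item[(i)] Let $E\subset\fr$ be a null set. Almost every ray from a given point,
and almost every line with a given direction, is transversal and misses~$E$.
\item[(ii)] For $x\in\RR$, the law of~$\xi_1$ under~$\PP_x$ has density
$K(x,\cdot)$.
\end{itemize}
\end{lmm}

\noindent{\it Proof.}
Let $\pi$ be the radial projection $y\mapsto\ell_{p,y}$ from a point~$p$, or the
orthogonal projection along a unit vector~$u$. Its Jacobian on~$\fr$ is
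respectively
\[
J(y)=\frac{|\ell_{p,y}\cdot\n(y)|}{\|y-p\|^{d-1}}
\qquad\text{or}\qquad J(y)=|u\cdot\n(y)|.
\]
The area formula \cite[3.2.20]{Fed} states that, for Borel $g\geq0$,
\[
\int_{\fr}g(y)J(y)\,dy=\int\sum_{y\in\fr:\ \pi(y)=v}g(y)\,dv,
\]
where $v$ ranges over~$\Sph^{d-1}$ or over~$u^\perp$. For~(i), take~$E$ Borel
and let~$g$ be the indicator of $E\cup(\fr\setminus\RR)\cup\{J=0\}$; the left
side is then zero. For~(ii), take $p=x$ and
$g(y)=\gamma_x(\ell_{x,y})\1{y\in A,\ x\sees y}$; the right side is then
$\PP_x[\xi_1\in A]$.
\qed

From now on, neighborhoods of boundary points are open subsets of~$\fr$.

\begin{lmm}
\label{l_patch}
For every $x\in\fr$ there are a neighborhood~$N$ of~$x$, a Borel set
$Z\subset\RR$ with $|Z|>0$, and $\delta>0$, such that
\[
K(y,z)\geq\delta\quad\text{and}\quad K(z,y)\geq\delta
\qquad\text{for all }y\in N\cap\RR,\ z\in Z.
\]
\end{lmm}

\noindent{\it Proof.}
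Take $w,\eps$ from (D2). If $y\in\RR\cap\BB(x,\eps)$, then $u\cdot\n(y)\geq0$
for all $u\in\BB(w,2\eps)$, and so
\begin{equation}
\label{angle}
u\cdot\n(y)\geq\eps\qquad\text{for all }u\in\BB(w,\eps).
\end{equation}
Let $Z_0$ be the set of $z\in\RR$ with $x\sees z$, $\ell_{x,z}\in\BB(w,\eps)$
and $\ell_{z,x}\cdot\n(z)>0$. Every transversal ray from~$x$ with direction in
$\BB(w,\eps)$ meets~$Z_0$, so $|Z_0|>0$ by Lemma~\ref{l_area}~(i).

Fix $z\in Z_0$, and let $y\in\RR$ be close to~$x$. Then
$\ell_{y,z}\in\BB(w,\eps)$, and $\ell_{z,y}\cdot\n(z)$ is bounded away from
zero. By (D2) and (D3), the two end pieces of the segment $(y,z)$, of a length
that does not depend on~$y$, lie in~$\DD$. So does the middle piece, since it is
close to a compact part of $(x,z)$. Thus $y\sees z$. By (\ref{lower}),
(\ref{kernel}) and~(\ref{angle}), $K(y,z)$ and $K(z,y)$ are bounded away from
zero for such~$y$. Hence $Z_0$ is covered by the sets
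\[
Z_m=\big\{z\in\RR: \min(K(y,z),K(z,y))\geq1/m
\text{ for all }y\in\RR\cap\BB(x,1/m)\big\},\quad m\geq1.
\]
These are measurable, being complements of projections of Borel sets
\cite[Section~2.2]{Fed}. One of them has positive measure, and we take for~$Z$ a
Borel subset of it with the same measure.
\qed

The next lemma applies to every chord, even one that is tangent to the boundary
or ends at a corner.

\begin{lmm}
\label{l_chord}
Let $x,y\in\fr$ with $x\sees y$, and let $N,N'$ be neighborhoods of $x,y$. Then
$\int_N\int_{N'}K(z,z')\,dz'\,dz>0$.
\end{lmm}

\noindent{\it Proof.}
Choose $\eps$ with $\fr\cap\BB(x,\eps)\subset N$ and
$\fr\cap\BB(y,\eps)\subset N'$. If $p,q$ are close enough to $x,y$, the segment
$[p,q]$ consists of a first piece in $\BB(x,\eps)$, a middle piece in~$\DD$, and
a last piece in $\BB(y,\eps)$. If moreover $p,q\notin\cDD$, the middle piece
extends to a chord from~$N$ to~$N'$. By (D1), there are disjoint open balls
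$B,B'$ such that this holds for all $p\in B$, $q\in B'$.

The directions $u=\ell_{p,q}$ with $p\in B$, $q\in B'$ form an open set. For
each of them, a nonempty open set of lines with direction~$u$ passes through~$B$
and then~$B'$. Each such line that is transversal meets
\[
A_u=\{z\in N\cap\RR: u\cdot\n(z)>0,\ \hh_z(u)\in N'\}.
\]
So $|A_u|>0$ by Lemma~\ref{l_area}~(i). By Lemma~\ref{l_area}~(ii) and Fubini's
theorem, the integral in the statement equals
$\int_{\Sph^{d-1}}\int_{A_u}\gamma_z(u)\,dz\,du$, which is positive.
\qed

\section{Proofs for the random walk}
\label{s_walk}

\begin{prop}
\label{p_doeblin}
There are $n_0\geq1$ and $\hat\eps>0$ such that $K^{n_0}(x,y)\geq\hat\eps$ for
all $x,y\in\RR$.
\end{prop}

\noindent{\it Proof.}
Let $W_n$ be the set of pairs $(x,y)\in\fr\times\fr$ that have neighborhoods
$N,N'$ with $\inf K^n>0$ on $(N\cap\RR)\times(N'\cap\RR)$. This set is open. By
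compactness, it is enough to find~$n_0$ with $W_{n_0}=\fr\times\fr$. There are
three rules.
\begin{itemize}
\item[(a)] \emph{If $(x,y)\in W_n$ and $(y,z)\in W_m$, then $(x,z)\in W_{n+m}$.}
Indeed, integrate over a small neighborhood of~$y$, which has positive measure.
\item[(b)] \emph{There is $r>0$ such that $(x,y)\in W_2$ whenever $\|x-y\|<r$.}
In Lemma~\ref{l_patch} we have $K^2\geq\delta^2|Z|$ on $(N\cap\RR)^2$. So the
open set~$W_2$ contains the diagonal, which is compact.
\item[(c)] \emph{If $x\sees y$, then $(x,y)\in W_5$.} By~(b), there are
neighborhoods $N,N'$ of $x,y$ and $c>0$ with $K^2\geq c$ on $(N\cap\RR)^2$ and
on $(N'\cap\RR)^2$. Then $K^5\geq c^2\int_N\int_{N'}K$ on
$(N\cap\RR)\times(N'\cap\RR)$, and Lemma~\ref{l_chord} applies.
\end{itemize}
Make $\fr$ into a graph by joining $x$ and~$y$ when $\|x-y\|<r$ or $x\sees y$.

\emph{The graph is connected.} Otherwise $\fr$ splits into nonempty sets $F,F'$
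with no edge between them. They are at distance at least~$r$, so both are
closed. The function $\dist(p,F)-\dist(p,F')$ takes both signs on the connected
set~$\DD$, so it vanishes at some $p\in\DD$. The largest open ball in~$\DD$
centered at~$p$ then touches both $F$ and~$F'$. The two points of contact are
the ends of a chord, a contradiction.

\emph{Some edge is of both kinds.} Let $R=\sup_{p\in\DD}\|p\|$. A chord through
$p\in\DD$ orthogonal to the vector~$p$ has length at most
$2\sqrt{R^2-\|p\|^2}$. This is less than~$r$ when $\|p\|$ is close to~$R$.

Now join any $x,y\in\fr$ by a path that uses this edge. We may count it as two
steps or as five, so we can make the total number of steps even. By (a)--(c),
$(x,y)\in W_{2n}$ for some~$n$. Thus the open sets $W_{2n}$ cover the compact
space $\fr\times\fr$. They increase with~$n$, by (a) and~(b), so one of them is
the whole space.
\qed

We recall D\"oblin's classical argument. Let $(P_t)$ be a Markov semigroup in
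discrete or continuous time. Suppose that $P_T(y,\cdot)\geq\nu$ for all
states~$y$, where $T>0$ and $\nu$ is a measure of mass $m\in(0,1)$. Then $P_T$
contracts the total variation distance between probability measures by the
factor $1-m$, so it has a unique fixed point~$\mu_*$. Each $\mu_*P_t$ is also a
fixed point. Hence $\mu_*$ is the unique invariant probability measure, and for
every initial law~$\mu$
\begin{equation}
\label{contraction}
\|\mu P_t-\mu_*\|_{\sf v}\leq2(1-m)^{\lfloor t/T\rfloor}.
\end{equation}

\medskip
\noindent{\it Proof of Theorem~\ref{t_walk}.}
Proposition~\ref{p_doeblin} and~(\ref{contraction}) give the existence and
uniqueness of~$\hat\mu$, and part~(ii). By invariance,
$\psi(x)=\int K(y,x)\,\hat\mu(dy)$ is a density of~$\hat\mu$, and so it
satisfies~(\ref{balance}). Iterating, we get
$\psi(x)=\int\psi(y)K^{n_0}(y,x)\,dy\geq\hat\eps$ for all $x\in\RR$. Redefine
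$\psi$ to be~$\hat\eps$ on the null set where $x\notin\RR$ or $\psi(x)=\infty$.
This proves~(i). For the cosine law $K$ is symmetric, so the uniform
distribution is invariant.

For~(iii) we use the martingale method of Gordin and Lif\v{s}ic~\cite{GL}. Let
$P$ be the transition operator, $f={\bf 1}_A-\hat\mu(A)$ and
$h=\sum_{n\geq1}P^nf$. By~(ii), $h$ is bounded, and $h=P(f+h)$. Hence
\[
\Delta_i=f(\xi_i)+h(\xi_i)-h(\xi_{i-1})
\]
are bounded martingale differences, and $\sum_{i=1}^n\Delta_i$ differs from
$\sum_{i=1}^nf(\xi_i)$ by a bounded amount. The conditional variance
of~$\Delta_i$ is $q(\xi_{i-1})$ for a bounded function~$q$. By~(ii), the means
of the variables $q(\xi_i)$ converge and their covariances decay exponentially.
So $n^{-1}\sum_{i=1}^nq(\xi_{i-1})$ tends in~$L^2$ to
$\sigma_A^2:=\int q\,d\hat\mu$. For bounded martingale differences, convergence
in probability of the averaged conditional variances to a constant~$\sigma^2$
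implies that $n^{-1/2}\sum_{i=1}^n\Delta_i$ converges in law to
$\text{Normal}(0,\sigma^2)$ \cite[Corollary~3.1]{HH}. This gives the central
limit theorem.

Suppose that $\sigma_A=0$. As $\psi>0$, we have $f(y)=h(x)-h(y)$ for almost all
pairs $(x,y)$ with $K(x,y)>0$. This set of pairs is symmetric, so $f(y)=-f(x)$
almost everywhere on it. For the stationary walk, therefore,
\[
\E[f(\xi_0)f(\xi_{2n})]=\E[f(\xi_0)^2]=\hat\mu(A)(1-\hat\mu(A)).
\]
The left side tends to zero by~(ii). So $\hat\mu(A)$ is $0$ or~$1$, that is,
$|A|$ is $0$ or~$|\fr|$.
\qed

\section{Proofs for the stochastic billiard}
\label{s_billiard}

By Proposition~\ref{p_doeblin}, the walk almost surely visits any given set of
positive measure infinitely often. Taking two such sets at positive distance, we
see that $\tau_n\to\infty$. So the billiard is defined for all times.

It remains to show that two flights spread out the time as well as the position.

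\begin{lmm}
\label{l_time}
There are a Borel set $S\subset\RR$ with $|S|>0$, and numbers $0<a<b$ and $c>0$,
such that for every $z\in S$
\[
\PP_z[\xi_2\in dz',\ \tau_2\in dt]\geq c\,dz'\,dt
\qquad\text{on }S\times(a,b).
\]
\end{lmm}

\noindent{\it Proof.}
Take $N,Z,\delta$ from Lemma~\ref{l_patch}, at any boundary point. Let
$\Phi:Q\to N$ parametrize a part of~$N$ as a Lipschitz graph over an open ball
$Q\subset\R^{d-1}$. The map~$\Phi$ does not decrease measure. Put
\[
G_{z,z'}(w)=\|z-\Phi(w)\|+\|\Phi(w)-z'\|,\qquad w\in Q.
\]
Two spheres with different centers meet in a set of $(d-1)$-dimensional measure
zero, so $G_{z,z}$ is constant for at most one point~$z$. Choose $z_0$ in the
support of the surface measure restricted to~$Z$, with $G_{z_0,z_0}$ not
constant. By continuity, there are $0<a<b$, balls
$\BB(w_0,\eps),\BB(w_1,\eps)\subset Q$, and a set $S=Z\cap\BB(z_0,\eps)$ of
positive measure, such that for all $z,z'\in S$
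\[
G_{z,z'}<a\ \text{ on }\BB(w_0,\eps),\qquad
G_{z,z'}>b\ \text{ on }\BB(w_1,\eps).
\]

Fix $z,z'\in S$ and a Borel set $I\subset(a,b)$. For $w\in\BB(w_0,\eps)$, the
function $s\mapsto G_{z,z'}(w+s(w_1-w_0))$ on $[0,1]$ takes every value in
$(a,b)$. It is Lipschitz, with a constant~$L$ that does not depend on $z,z',w$.
So the preimage of~$I$ has length at least $|I|/L$. Integrating over~$w$ and
exchanging the order of integration,
\[
\frac{|\BB(w_0,\eps)|}{L}\,|I|
\leq\int_0^1\!\!\int_{\BB(w_0,\eps)}\1{G_{z,z'}(w+s(w_1-w_0))\in I}\,dw\,ds
\leq|G_{z,z'}^{-1}(I)|.
\]
Restricting $\xi_1$ to $\Phi(Q)$, we obtain for every Borel
$E\subset S\times(a,b)$
\[
\PP_z[(\xi_2,\tau_2)\in E]
\geq\delta^2\int_S\int_Q\1{(z',G_{z,z'}(w))\in E}\,dw\,dz'
\geq\frac{\delta^2|\BB(w_0,\eps)|}{L}\,|E|.
\]
\qed

\medskip
\noindent{\it Proof of Theorem~\ref{t_billiard}.}
Let $\varphi_k$ be the $k$-fold convolution of ${\bf 1}_{(a,b)}$. For $k\geq2$
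it is continuous, and positive on $(ka,kb)$. Applying Lemma~\ref{l_time} $k$
times, we get for $z\in S$
\begin{equation}
\label{iterate}
\PP_z[\xi_{2k}\in dz',\ \tau_{2k}\in dt]
\geq c^k|S|^{k-1}\varphi_k(t)\,dz'\,dt\qquad\text{on }S\times\R.
\end{equation}
Put $H=(n_0+1)\diam(\DD)$, and choose $k\geq2$ and~$T$ with
$[T-H-1,T]\subset(ka,kb)$. From any initial state we have
$0\leq\tau_{n_0}\leq H$, and $\xi_{n_0}\in S$ with probability at least
$\hat\eps|S|$. Apply~(\ref{iterate}) from the collision~$n_0$ onwards. With
$n=n_0+2k$, this gives
\[
\PP[\xi_n\in dz,\ \tau_n\in dt]\geq c'\,dz\,dt\qquad\text{on }S\times[T-1,T],
\]
where $c'=\hat\eps\,c^k|S|^k\min_{[T-H-1,T]}\varphi_k>0$. The motion starts
afresh at the $n$th collision, so for every initial state
\[
\PP[Y_T\in\cdot]\geq c'\int_S\int_0^1\PP_z[Y_s\in\cdot]\,ds\,dz.
\]
The right side is a fixed nonzero measure, and~(\ref{contraction}) yields~$\chi$
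and the exponential bound. The particle is on~$\fr$ at only countably many
times, so the invariant measure~$\chi$ gives no mass to $\fr\times\Sph^{d-1}$.
This proves~(i).

For~(ii), let $(P_t)$ be the semigroup of~$Y$. By~(i), the function
$h=\int_0^\infty P_tf\,dt$ is bounded. The variables
\[
\Delta_i=\int_{i-1}^if(Y_s)\,ds+h(Y_i)-h(Y_{i-1})
\]
are bounded martingale differences, and the conditional variance of~$\Delta_i$
is a fixed bounded function of~$Y_{i-1}$. Since $\sum_{i\leq t}\Delta_i$ differs
from $\int_0^tf(Y_s)\,ds$ by a bounded amount, we conclude as in the proof of
Theorem~\ref{t_walk}~(iii).
\qed

\end{document}
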